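\documentclass[prl,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Photon-assisted tunneling through interacting quantum dots\\
at temperatures below the level width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transport through a periodically driven quantum dot with arbitrary interactions
is treated without assuming that the temperature exceeds the tunneling rate.
A non-Markovian master equation is derived, and its error is bounded uniformly
in time and temperature, including $T=0$ and exact resonance. For well resolved
photon sidebands, the bound is quadratic in the weight of the resonant sideband,
up to logarithms. A convergent series supplies the higher orders. Line shapes
are obtained for the Coulomb-blockade model, and the two edges of the pump
current through an $n$-fold degenerate level are shown to differ in width by a
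factor $n$.
\end{abstract}
\maketitle

Microwave fields let electrons tunnel at energies shifted by multiples of the
photon energy \cite{tg,pa}. For Coulomb-blockaded dots the standard description
is the master equation of Bruder and Schoeller \cite{bs}. It is derived for
tunneling rates $\Gamma\ll T$ and extended to lower temperatures by a lifetime
$2/\Gamma$ inserted by hand. The accuracy of master equations has since been
established in the weak-coupling limit \cite{dav}, for arbitrary driving
\cite{ml,nr}, and recently up to an exponentially small residual \cite{an}.
However, these results require an integrable reservoir correlation function.
At a Fermi edge their small parameter is $\Gamma/T$, and they give no information
for $T\lesssim\Gamma$. That regime has been approached by resummations
\cite{kss,scba,peri} and by renormalization-group methods \cite{frg}, which do
not come with error bounds.

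In this letter we show that the drive supplies a small parameter of its own. It
divides the Fermi edge into steps, and only the height $h$ of the step that is
resonant with the dot matters. This height is small at the side peaks of a weakly
driven dot, and at \emph{every} gate and bias voltage for a strongly driven one.
We replace the fixed lifetime of Ref.~\cite{bs} by a many-body propagator and
prove that the resulting equation has an error of order $h^2\min(1,\Gamma/T)$, up
to logarithms and a remainder that vanishes for well resolved sidebands. The bound
holds at all times and all $T\ge0$, and the interaction need not be weak. An
example shows that the fixed lifetime gives an error of order $h$.

Several ingredients are known. We use a form of the fermionic hierarchy
\cite{jzy} and the short-time cancellation of the flat-band superfermion
formalism \cite{sw}. Dissipative propagators inside a memory kernel appear in
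Refs.~\cite{scba,peri,ss}, bounds based on the speed of the bath-induced evolution
in Ref.~\cite{nr}, and occupation-dependent widths in Refs.~\cite{kss,kkk}. To our
knowledge, the control of the error by $h$, on resonance and down to $T=0$, is new.

We set $\hbar=k_B=e=1$. The dot has $n$ levels $c_l$ and an arbitrary Hamiltonian
$H_D$ that conserves the particle number $N$. It is coupled to $n_c$ flat-band
channels $\alpha$ through operators $d_\alpha=\sum_l t_{\alpha l}c_l$, with rates
$\Gamma_\alpha=\{d_\alpha,d_\alpha^\dagger\}\le\Gamma$. As in Ref.~\cite{bs}, a
gauge transformation moves all voltages into tunneling phases
\begin{equation}
e^{i\theta_\alpha(t)}=e^{i\mu_\alpha t}\sum_k p_{\alpha k}e^{ik\omega t},\qquad
\dot\theta_\alpha=\mu_\alpha+\Delta^\alpha(t),
\end{equation}
where $\Delta^\alpha$ is bounded and periodic with zero mean. For
$\Delta^\alpha=\Delta_0^\alpha\sin\omega t$ one has
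$|p_{\alpha k}|=|J_k(\Delta_0^\alpha/\omega)|$. In the interaction picture,
\begin{equation}
H_T(t)=i\sum_\lambda a_\lambda(t)\,b_{\bar\lambda}(t),\qquad
b_{\alpha+}(t)=b_{\alpha-}^\dagger(t)
=e^{-i\theta_\alpha(t)}e^{iH_Dt}d_\alpha^\dagger e^{-iH_Dt}.
\end{equation}
Here $\lambda=(\alpha,\pm)$, and the bar reverses the sign. The incoming fields
$a_{\alpha-}=a_{\alpha+}^\dagger$ obey
$\{a_\lambda(t),a_{\bar\lambda}(t')\}=\delta(t-t')$ and are in the Gaussian state
\begin{equation}
\langle a_\lambda(t)a_{\bar\lambda}(t')\rangle=\tfrac12\delta(t-t')-ig(t-t'),
\qquad g(\tau)=\frac{T}{2\sinh\pi T\tau}.
\end{equation}
For $\tau>0$ we have $0<g\le1/2\pi\tau$, with equality at $T=0$, and
$\int_0^\infty\tau g\,d\tau=1/8T$. At $t=0$ the dot is uncorrelated with the
leads, in any state that commutes with the fermion parity.

We expand $b_\lambda(t)=\sum_{j\in\lambda}e^{ix_jt}b_j$ in distinct frequencies,
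with $b_{\bar\jmath}=b_j^\dagger$ and $x_{\bar\jmath}=-x_j$. For
$\lambda=(\alpha,+)$ these are detunings $E-\mu_\alpha-k\omega$, where $E$ is one
of the finitely many addition energies of $H_D$. Hence there is an
$\Omega\in(0,\omega]$ such that the $x_j$ within each $\lambda$ are at least
$\Omega$ apart. We call $j$ \emph{resonant} if $|x_j|<\Omega/2$. Each $\lambda$
has at most one resonant term. The parameters of the problem are
\begin{gather}
h=\max_{j\ \rm res}\frac{\|b_j\|^2}{\Gamma}\le1,\qquad
W=\|H_D\|+\max_{\alpha,t}|\dot\theta_\alpha|+\Omega+\Gamma,\qquad
\Lambda=1+\ln\frac W\Gamma,\nonumber\\
\eta_0=\frac{\sqrt{\Gamma W}}{\Omega},\qquad \eta=\frac W\Omega\,\eta_0,\qquad
\vartheta=\min\Big(1,\frac\Gamma T\Big),\qquad
\delta=(h^2\vartheta+\eta)\Lambda^2 ,
\label{par}
\end{gather}
with $h=0$ if nothing is resonant. We assume $\eta\Lambda\le1$. Then
$\Gamma/W\le\Gamma/\Omega\le\eta_0^2$ and $\Gamma\Lambda\le\eta_0\Omega$. The letter
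$C$ and the symbol $O(\cdot)$ stand for constants that depend only on $n$, $n_c$
and the number $M$ in (\ref{relax}) below. Parseval's relation for
$e^{i\theta_\alpha}$ and its derivative, together with the Cauchy--Schwarz
inequality, gives
\begin{equation}
\sum_j\|b_j\|^2\le C\Gamma,\qquad \sum_j|x_j|\,\|b_j\|^2\le C\Gamma W,\qquad
\Big(\sum_j\|b_j\|\Big)^2\le C\Gamma\,\frac W\Omega .
\label{sums}
\end{equation}

Let $\beta_tY$ be the Heisenberg operator that belongs to an interaction-picture
dot operator $Y$. We write $\langle Y\rangle_t=\langle\beta_tY\rangle$ and
$B_\lambda(t)=\beta_tb_\lambda(t)$, denote the graded commutator by
$[\cdot,\cdot\}$, and put $D_j=[b_j,\cdot\}$. In a flat band the outgoing field is
$a_\lambda+B_\lambda$, and the dot sees the mean of the incoming and outgoing
fields \cite{gar}:
\begin{equation}
\frac{d}{dt}\beta_tY=-\sum_\lambda\big[a_\lambda(t)+\tfrac12B_\lambda(t)\big]\,
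[B_{\bar\lambda}(t),\beta_tY\}.
\label{hl}
\end{equation}
By causality, $[a_\lambda(t'),X\}$ vanishes if $X$ is built from dot operators at
times before $t'$. It equals $-[B_\lambda(t'),X\}$ if $X$ is built from dot
operators at times after $t'>0$. A smeared field $\int u\,a_\lambda\,dt$ has
operator norm $\|u\|_2$.

These relations limit the speed of the dot. For $H_D=0$ the equation for $c_l$ is
linear, so $c_l$, and with it every dot operator of unit norm, changes by at most
$C\sqrt{\Gamma\tau}$ in a time $\tau$. The Hamiltonian $H_D$ is restored by a
norm-convergent Dyson series, whose unitary therefore differs from
$e^{-iH_D\tau}$ by at most $CW\tau\sqrt{\Gamma\tau}$. Joining intervals of length
$1/W$ gives
\begin{equation}
\|\beta_{s+\tau}Y-\beta_sY\|\le C\big(\sqrt{\Gamma\tau}+\sqrt{\Gamma W}\,\tau\big)\|Y\|.
\label{speed}
\end{equation}
The moving average $\bar\beta_s=\Omega\int_0^{1/\Omega}\beta_{s+\tau}\,d\tau$ thus
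satisfies
\begin{equation}
\|\bar\beta_s-\beta_s\|\le C\eta_0,\qquad \|d\bar\beta_s/ds\|\le C\eta_0\Omega .
\label{smooth}
\end{equation}

We need equations of motion for the state and also for its response functions.
For odd dot operators $Q_1,\dots,Q_m$, taken in the Heisenberg picture at times
$0=t_0\le t_1\le\dots\le t_m$, define
\begin{equation}
\varphi(X)=\big\langle[Q_1,[Q_2,\dots[Q_m,X\}\dots\}\}\big\rangle,\qquad
|\varphi(X)|\le q\|X\|,\qquad q=\prod_i2\|Q_i\| .
\end{equation}
The case $m=0$ is the state itself. If $Q$ is a further odd operator at time
$s'$, let $\varphi_Q$ be the functional with $Q$ inserted at its place in the time
order, multiplied by $-1$ for each $t_i>s'$. We apply $\varphi$ to (\ref{hl}) at
a time $s>t_m$ and move $a_\lambda(s)$ out of the brackets. We then use Wick's
theorem,
$\langle a_\lambda(s)X\rangle=\int ds'\langle a_\lambda(s)a_{\bar\lambda}(s')\rangle
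\langle[a_\lambda(s'),X\}\rangle$, and move $a_\lambda(s')$ back in past the $Q_i$
with $t_i<s'$. This gives the exact equation
\begin{align}
\frac{d}{ds}\varphi(\beta_sY)={}&-\frac12\sum_\lambda
\varphi\big(B_\lambda(s)[B_{\bar\lambda}(s),\beta_sY\}\big)\nonumber\\
&-i\int_0^sd\tau\,g(\tau)\sum_\lambda
\varphi_{B_\lambda(s-\tau)}\big([B_{\bar\lambda}(s),\beta_sY\}\big).
\label{exact}
\end{align}
The $\delta$ function has dropped out because
\begin{equation}
\sum_\lambda[b_\lambda(s),[b_{\bar\lambda}(s),Y\}\}=\sum_\alpha[\Gamma_\alpha,Y]=0 .
\label{cancel}
\end{equation}
The same identity makes the integral converge at $\tau=0$. Its time average is
$\sum_jD_jD_{\bar\jmath}=0$.

We integrate (\ref{exact}) along a path $Y_s$, $t_m\le s\le t$, of dot operators
with fixed parity. Let $\|Y\|_*$ be the distance of $Y$ from the multiples of the
identity, and put
\begin{equation}
|Y|=\sup_s\|Y_s\|_*+\int_{t_m}^tds\,\big(\Gamma\|Y_s\|_*+\Lambda^{-1}\|\dot Y_s\|_*\big).
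\end{equation}
A term will be called negligible if it is $O\big((m+1)q\,\eta\Lambda\,|Y|\big)$.
Three reductions are possible at negligible cost.

First, $g$ may be replaced by its restriction $\hat g$ to
$\tau_0\le\tau\le\tau_1$, where $\tau_0=\Gamma/W^2$ and $\tau_1=W/\Gamma^2$.
For $\tau<\min(\tau_0,s-t_m)$ the new operator $B_\lambda(s-\tau)$ is the innermost
one. By (\ref{speed}) and (\ref{cancel}), the sum over $\lambda$ is then at most
$Cq\Gamma(\sqrt{\Gamma\tau}+W\tau)\|Y_s\|_*$, and its integral against $g$ is at
most $Cq\Gamma(\Gamma/W)\|Y_s\|_*$. The region $s-t_m<\tau<\tau_0$ contributes at
most $Cq\Gamma\tau_0\sup_s\|Y_s\|_*$ in total. For $\tau>\tau_1$ we return to the
form given by Wick's theorem. It is a graded commutator with the smeared field
$\int_{\tau_1}^s g(\tau)a_\lambda(s-\tau)\,d\tau$, whose norm is at most
$\tau_1^{-1/2}$. This part is bounded by $Cq\Gamma\sqrt{\Gamma/W}\,\|Y_s\|_*$.
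It is this step that permits $T=0$: the tail of $g$ is not integrable, but it is
square integrable. We are left with $\int\hat g\,d\tau\le\Lambda$.

Second, the nonsecular terms may be dropped. We split the memory integral at the
times $t_i$, and write the integral over $t_i<s-\tau<t_{i+1}$ as the difference of
those over $t_i<s-\tau<s$ and $t_{i+1}<s-\tau<s$. For each pair $j,j'\in\lambda$
this produces $2m+1$ terms of the form
\begin{equation}
e^{i(x_j-x_{j'})s}\int_0^{s-t_i}d\tau\,\hat g(\tau)e^{-ix_j\tau}\,
G\big(\beta_{s-\tau}b_j,\ \beta_sD_{\bar\jmath'}Y_s\big),
\label{term}
\end{equation}
where $G$ is a bilinear form of norm at most $2q$. Let $j\ne j'$. By (\ref{sums})
and (\ref{smooth}), replacing $\beta$ by $\bar\beta$ in all such terms is
negligible. After this replacement, the $\tau$ integral and its $s$ derivative are
bounded by $Cq\|b_j\|\|b_{j'}\|$ times, respectively,
\[
\Lambda\|Y_s\|_*\qquad\text{and}\qquad
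\big[\eta_0\Omega\Lambda+\hat g(s-t_i)\big]\|Y_s\|_*+\Lambda\|\dot Y_s\|_* .
\]
An integration by parts in $s$ gains a factor $|x_j-x_{j'}|^{-1}\le1/\Omega$. By
(\ref{sums}), the sum over all pairs and all $2m+1$ terms is then at most
$C(m+1)q(W/\Omega)(\eta_0\Lambda+\Gamma\Lambda^2/\Omega)|Y|$, which is negligible.
The same argument, without the $\tau$ integral, reduces the first line of
(\ref{exact}) to $\varphi(\beta_s{\cal L}_0Y_s)$, where
${\cal L}_0=-\frac12\sum_jb_jD_{\bar\jmath}$.

Third, the nonresonant terms have no memory. Let $|x|\ge\Omega/2$, and let
$u(\tau)$ be bounded by $C$ and lie within $C\eta_0$ of a function $\bar u$ with
$|\bar u'|\le C\eta_0\Omega$. Then
\begin{equation}
\int_0^r\hat g\,e^{-ix\tau}u\,d\tau
=u(0)\int_0^\infty\hat g\,e^{-ix\tau}d\tau+O\big(\eta_0\Lambda+g_*(r)/\Omega\big),
\label{markov}
\end{equation}
where $g_*(r)=\sup_{\tau\ge r}\hat g(\tau)$ and $\int g_*\,dr\le C\Lambda$. To see
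this, replace $u$ by $\bar u$ and integrate
$\hat g\,[\bar u(\tau)-\bar u(0)]e^{-ix\tau}$ by parts, using
$\int\tau\,|d\hat g|\le C\Lambda$. The term $g_*$ arises when the remaining
integral is extended from $r$ to infinity. By (\ref{smooth}), Eq.~(\ref{markov})
applies to (\ref{term}) for nonresonant $j=j'$. Its leading term does not depend
on the upper limit, so it cancels in each of the $m$ differences. Only the
innermost insertion survives.

We put $k_j(\tau)=-i\hat g(\tau)e^{-ix_j\tau}$ and
${\cal L}'={\cal L}_0+\sum_{j\ \rm nonres}\int_0^\infty k_j\,d\tau\,D_jD_{\bar\jmath}$.
The three reductions give
\begin{align}
\varphi(\beta_tY_t)-\varphi(\beta_{t_m}Y_{t_m})
=\int_{t_m}^tds\,\Big[&\varphi\big(\beta_s(\dot Y_s+{\cal L}'Y_s)\big)
+\sum_{j\ \rm res}\int_0^sd\tau\,k_j(\tau)\,
\varphi_{\beta_{s-\tau}b_j}(\beta_sD_{\bar\jmath}Y_s)\Big]\nonumber\\
&+O\big((m+1)q\,\eta\Lambda\,|Y|\big).
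\label{central}
\end{align}
The resonant sum is at most $Cqh\Lambda\Gamma\|Y_s\|_*$ at any temperature.

To close this hierarchy we introduce a generator and a memory kernel,
\begin{align}
{\cal L}&={\cal L}_0-i\int_0^\infty d\tau\,g(\tau)e^{-\Gamma\tau/2}
\sum_je^{-ix_j\tau}D_jD_{\bar\jmath},\label{gen}\\
K(\tau)&=-ig(\tau)\sum_je^{-ix_j\tau}D_j\,e^{{\cal L}\tau}D_{\bar\jmath}.
\label{kernel}
\end{align}
The generator is the period-averaged form of the fixed-lifetime approximation.
Carrying out the integral gives, for even $Y$, the Lindblad form
\begin{gather}
{\cal L}Y=i[H_s,Y]+\sum_jf_{\Gamma/2}(x_j)
\big(b_j^\dagger Yb_j-\tfrac12\{b_j^\dagger b_j,Y\}\big),\label{lind}\\
f_w(x)=\frac12-\frac1\pi\,{\rm Im}\,\psi\Big(\frac12+\frac{w+ix}{2\pi T}\Big),\qquad
H_s=\frac1{4\pi}\sum_j{\rm Re}\,\psi\Big(\frac12+\frac{\Gamma/2+ix_j}{2\pi T}\Big)
\{b_j,b_j^\dagger\}.\nonumber
\end{gather}
For odd $Y$ the term $b_j^\dagger Yb_j$ changes sign. The function $f_w$ is the
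Fermi function convolved with a Lorentzian of half width $w$. At $T=0$ the
digamma function is replaced by $\ln(w+ix)$, with $w=\Gamma/2$ in $H_s$.

Let $\cal S$ be a space of even observables that contains the identity and is
invariant under ${\cal L}_0$, $\cal L$ and $K(\tau)$, for instance all even
operators. We assume that $\cal L$ relaxes on the tunneling time scale:
\begin{equation}
\|e^{{\cal L}\tau}Y\|_*\le Me^{-\Gamma\tau/M}\|Y\|_*
\qquad\text{for odd $Y$ and for $Y\in\cal S$.}
\label{relax}
\end{equation}
This is a condition on a finite matrix. We verify it below for two classes of dots.

In (\ref{gen}) and (\ref{kernel}), $g$ may again be replaced by $\hat g$, at a cost
$C\Gamma^2/W$ in the integrated norm. At small $\tau$ this follows from
$\sum_jD_jD_{\bar\jmath}=0$ and (\ref{sums}), which bound the sums by
$C\Gamma W\tau$. At large $\tau$ it follows from the exponential decay. Together
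with (\ref{markov}), we obtain
\begin{equation}
\|{\cal L}\|+\int_0^\infty\|K\|\,d\tau\le C\Gamma\Lambda,\qquad
\|{\cal L}-{\cal L}'\|\le C(h+\eta_0)\Lambda\Gamma .
\label{norms}
\end{equation}

We now use (\ref{central}) twice. Take first $m=1$, $Q_1=\beta_{t-\tau}b_j$ and
$Y_s=e^{{\cal L}(t-s)}Z$ with $Z$ odd. Then $|Y|\le C\|Z\|$, and (\ref{norms}) gives
the regression formula
\begin{equation}
\big|\langle[\beta_{t-\tau}b_j,\beta_tZ\}\rangle
-\langle D_je^{{\cal L}\tau}Z\rangle_{t-\tau}\big|
\le C\|b_j\|\,\|Z\|\,\Lambda\big[h\min(1,\Gamma\tau)+\eta\big].
\label{regress}
\end{equation}
Next take $m=0$ and insert (\ref{regress}) into the resonant sum. Since
$\int\hat g\min(1,\Gamma\tau)\,d\tau\le\Lambda\vartheta$, the error is
$O(\delta|Y|)$. The nonresonant part of ${\cal L}'$ can be brought into the same
form by reading (\ref{markov}) from right to left, with $u(\tau)$ proportional to
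$\langle D_je^{{\cal L}\tau}D_{\bar\jmath}Y_s\rangle_{s-\tau}$. This is allowed by
(\ref{smooth}) and $\|{\cal L}\|\le C\eta_0\Omega$. For every path of even
operators we arrive at
\begin{equation}
\langle Y_t\rangle_t-\langle Y_0\rangle_0=\int_0^tds\,\Big[
\langle\dot Y_s+{\cal L}_0Y_s\rangle_s
+\int_0^sd\tau\,\langle K(\tau)Y_s\rangle_{s-\tau}\Big]+O(\delta|Y|).
\label{weak}
\end{equation}
Thus the exact state solves, up to a small residual, the master equation
\begin{equation}
\frac d{dt}\langle Y\rangle^{\rm ME}_t=\langle{\cal L}_0Y\rangle^{\rm ME}_t
+\int_0^td\tau\,\langle K(\tau)Y\rangle^{\rm ME}_{t-\tau}.
\label{master}
\end{equation}

It remains to show that the residual does not accumulate. The solution of
(\ref{master}) is $\langle\Phi(t)Y\rangle_0$, where
$\dot\Phi={\cal L}_0\Phi+K*\Phi$, $\Phi(0)=1$, and the star denotes convolution on
$[0,t]$. With $K_1(\tau)=\int_\tau^\infty K$, an integration by parts gives
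\begin{equation}
\dot\Phi={\cal L}\Phi+[{\cal L}_0+K_1(0)-{\cal L}]\Phi-K_1-K_1*\dot\Phi .
\label{phi}
\end{equation}
Put $\gamma=(h\vartheta+\eta_0)\Lambda\le\sqrt\delta+\delta$. Then
\begin{equation}
\|{\cal L}_0+K_1(0)-{\cal L}\|\le C\Gamma\gamma,\qquad
\int_0^\infty\|K_1\|\,d\tau\le C\gamma/\Lambda .
\label{stab}
\end{equation}
For resonant $j$, the first bound follows from
$\|e^{{\cal L}\tau}-e^{-\Gamma\tau/2}\|\le C\min(1,\Gamma\Lambda\tau)$ on odd
operators, and the second from
$\Gamma\int\tau g\,e^{-\Gamma\tau/M}d\tau\le C\vartheta$. For nonresonant $j$, the
first is (\ref{markov}) with $u(0)=0$. For the second, an integration by parts
bounds the nonresonant part of $K_1(\tau)$ by
$C(\Gamma/\Omega)[g_*(\tau)+\Gamma\Lambda\int_\tau^\infty\hat g\,e^{-\Gamma\tau'/M}d\tau']$,
whose integral is at most $C\Gamma\Lambda/\Omega\le C\eta_0$. The parts removed in
passing from $g$ to $\hat g$ add at most $C\Gamma/W$ to $\int\|K_1\|$.

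Let $A(t)=\Gamma\int_0^t\|\Phi\|_*\,ds$, with $\Phi$ restricted to $\cal S$. By
(\ref{norms}), $\int_0^t\|\dot\Phi\|\,ds\le C\Lambda A$. By (\ref{stab}), the last
three terms of (\ref{phi}) then have integrated norm at most $C\gamma(1+A)$.
Duhamel's formula and (\ref{relax}) give
\[
\sup_{s\le t}\|\Phi(s)\|_*+A\le C\,[1+\gamma(1+A)] .
\]
For $\delta\le1/C$ the left side is therefore bounded uniformly in $t$, and
$\Phi(t)Y$ converges to a multiple $\langle Y\rangle^{\rm ME}_\infty$ of the
identity. This limit solves the linear system
$\langle[{\cal L}_0+K_1(0)]Y\rangle^{\rm ME}_\infty=0$.

Now choose $Y_s=\Phi(t-s)Y$ in (\ref{weak}). We have just shown that
$|Y|\le C\|Y\|$, and the integral vanishes after the order of integration is
exchanged. Hence, if (\ref{relax}) holds and $\delta\le1/C$,
\begin{equation}
\big|\langle Y\rangle_t-\langle Y\rangle^{\rm ME}_t\big|
\le C\,(h^2\vartheta+\eta)\Lambda^2\,\|Y\|
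\qquad\text{for all $t\ge0$, $T\ge0$, $Y\in\cal S$.}
\label{bound}
\end{equation}

The tunneling current $I_L$ from the left lead is the contribution of its channels
to (\ref{hl}) for $Y=N$. All estimates above hold channel by channel, and the
constant path $Y_s=N$ has $|Y|\le C(1+\Gamma t)$. The time average of $I_L$ thus
agrees, within $C\Gamma\delta$, with that of $\langle\hat I_L\rangle_t$. Here
$\hat I_L=[{\cal L}_0^L+K_1^L(0)]N$, and the superscript restricts the outer sum
over $j$ to the left lead. Since $H_s$ commutes with $N$ channel by channel,
(\ref{lind}) and (\ref{stab}) give $\|\hat I_L\|\le C\Gamma$. If
$\hat I_L\in\cal S$, Eq.~(\ref{bound}) yields
\begin{equation}
\limsup_{t\to\infty}\Big|\frac1t\int_0^tI_L\,ds
-\langle\hat I_L\rangle^{\rm ME}_\infty\Big|
\le C\,\Gamma\,(h^2\vartheta+\eta)\Lambda^2 .
\label{current}
\end{equation}
Displacement currents do not contribute to this average.

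If (\ref{relax}) holds for all operators, the error $h^2$ can be removed as well.
We put $Y_s=e^{{\cal L}(t-s)}Z$ in (\ref{central}). This expresses
$\varphi(\beta_tZ)$ through three terms of the same kind. In the first, $Q_m$ acts
on $e^{{\cal L}(t-t_m)}Z$ as a vertex $D_j$, and $m$ decreases by one; for $m=0$
this term is an expectation value in the initial state. The second contains
${\cal L}'-{\cal L}$, and the third a new resonant operator.

Iteration generates diagrams with $r$ insertions, whose sum we call $S_r$. An
insertion is either a vertex ${\cal L}'-{\cal L}$, or a resonant line of weight
$k_j(\tau)$ that joins $D_{\bar\jmath}$ at time $s$ to $D_j$ at time $s-\tau$. The
vertices act on $Y$ in order of decreasing time, with the propagator
$e^{{\cal L}\tau}$ between them. Each crossing of two lines gives a factor $-1$,
and all times are integrated over $[0,t]$.

A step of the first type multiplies the weight $q\|Z\|$ by at most $C$. By
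(\ref{relax}) and (\ref{norms}), the other two multiply it by at most
$C(h+\eta_0)\Lambda$, after integration over their times. A term with $r$
insertions involves at most $2r+1$ steps, so there are at most $3^{2r+1}$ sequences
of steps, and $m\le r$ throughout. The negligible terms therefore add up to at most
$C\eta\Lambda\sum_r(r+1)\zeta^r\|Y\|$, where $\zeta=C(h+\eta_0)\Lambda$. For
$\zeta\le\frac12$ the series converges, and
\begin{equation}
\Big|\langle Y\rangle_t-\sum_{r=0}^RS_r\Big|\le C\big(\zeta^{R+1}+\eta\Lambda\big)\|Y\|
\qquad\text{for all $t\ge0$, $T\ge0$, $R\ge0$.}
\label{series}
\end{equation}

Equations (\ref{master}) and (\ref{bound})--(\ref{series}) are our main result.
They contain no condition on $\Gamma/T$ and none on the distance from resonance.
The interaction enters the error only through $W$, $\Omega$ and $M$. For
$T\gg\Gamma$ the factor $\vartheta$ makes (\ref{bound}) useful even for $h\sim1$.
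As a check, for independent noninteracting levels of width $\Gamma$ one finds
$e^{{\cal L}\tau}c_l=e^{-\Gamma\tau/2}c_l$, and $\langle\hat I_L\rangle^{\rm ME}_\infty$
is the known exact DC current \cite{jwm}.

We now specialize to the Coulomb-blockade model,
$H_D=\sum_l\epsilon_ln_l+E_CN(N-1)$ with $E_C>0$. Each level has its own channel
in each of two leads, with rates $\Gamma_L$ and $\Gamma_R$, and
$\Gamma=\Gamma_L+\Gamma_R$. The level spectrum is arbitrary. We suppose that none
of $2E_C,4E_C,\dots,2(n-1)E_C$ is a multiple of $\omega$. Then each $b_j$ involves
one sideband and one pair of neighboring charge states.

For an occupation number state $\nu$, let
$E_{l\nu}=\epsilon_l+2E_C[N_\nu-n_l(\nu)]$, and define
\begin{equation}
F_\alpha(E;w)=\sum_k|p_{\alpha k}|^2f_w(E-\mu_\alpha-k\omega),\qquad
F(E)=\sum_{\alpha=L,R}\frac{\Gamma_\alpha}{\Gamma}F_\alpha(E;\Gamma/2).
\end{equation}
The generator $\cal L$ fills level $l$ at the rate $\Gamma F(E_{l\nu})$ and empties
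it at the rate $\Gamma[1-F(E_{l\nu})]$. Let $R_\nu$ be the total escape rate from
$\nu$, and let $\chi_\nu=\langle\nu|H_s|\nu\rangle$.

The term $b_j^\dagger Yb_j$ in (\ref{lind}) annihilates $|\nu\rangle\langle\nu'|$
unless $N_\nu=N_{\nu'}$. Every odd $|\nu\rangle\langle\nu'|$ is therefore an
eigenoperator of $\cal L$, with eigenvalue
$i(\chi_\nu-\chi_{\nu'})-(R_\nu+R_{\nu'})/2$. If $N_{\nu'}>N_\nu$, some level is
empty in $\nu$ and filled in $\nu'$. Since $F$ is decreasing, this level alone
gives $R_\nu+R_{\nu'}\ge\Gamma$. Thus (\ref{relax}) always holds for odd operators.

The master equation closes on the probabilities $P_\nu$. The flux from $\nu$ to
$\nu+l$ due to lead $\alpha$ is
\begin{align}
\frac{\Gamma_\alpha}2(P_\nu-P_{\nu+l})(t)
-2\Gamma_\alpha\sum_k|p_{\alpha k}|^2\int_0^t&d\tau\,g(\tau)\,e^{-w\tau}
\sin[(\tilde E-\mu_\alpha-k\omega)\tau]\nonumber\\
&\times(P_\nu+P_{\nu+l})(t-\tau),
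\end{align}
with
\begin{equation}
\tilde E=E_{l\nu}+\chi_{\nu+l}-\chi_\nu,\qquad w=\tfrac12(R_\nu+R_{\nu+l}).
\label{width}
\end{equation}
In the stationary state this becomes
\begin{equation}
\Gamma_\alpha\big\{F_\alpha(\tilde E;w)P_\nu-[1-F_\alpha(\tilde E;w)]P_{\nu+l}\big\}.
\label{rates}
\end{equation}
We obtain a rate equation with positive rates and $2^n$ unknowns. Averaged over
the drive period, the prescription of Ref.~\cite{bs} corresponds to $w=\Gamma/2$
and $\chi_\nu=0$.

As a first application we take a strong harmonic drive, with
$a_\alpha=\Delta_0^\alpha/\omega\ge1$ for both leads. Landau's inequality
$|J_k(a)|\le0.7858\,a^{-1/3}$ \cite{lan} gives
$h\le0.62\,(\min_\alpha a_\alpha)^{-2/3}$ at all gate and bias voltages. The
relaxation condition holds in the following two cases.

If the $n$ levels are degenerate, $\epsilon_l=\epsilon$, we take for $\cal S$ the
functions of $N$. With $F_N=F(\epsilon+2NE_C)$, the rates up and down are
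$u_N=(n-N)\Gamma F_N$ and $v_N=N\Gamma(1-F_{N-1})$. The differences $Y(N+1)-Y(N)$
evolve under a matrix with nonnegative off-diagonal entries and row sums
\[
(u_{N+1}-u_N)-(v_{N+1}-v_N)\le-\Gamma F_N-\Gamma(1-F_N)=-\Gamma .
\]
They decay at least as $e^{-\Gamma\tau}$, so $M$ depends only on $n$. This is true
for any drive, and it includes the Anderson model, $n=2$.

For an arbitrary spectrum, suppose that $c\le F\le1-c$ at all addition energies.
The classical chain then reaches every state within a time $1/\Gamma$ with
probability bounded below, so diagonal operators relax. In the equation for an
off-diagonal matrix element, a level on which $\nu$ and $\nu'$ agree contributes a
gain no larger than its loss. A level on which they differ contributes only a loss,
of at least $c\Gamma$. The largest off-diagonal element therefore decays at least
as $e^{-c\Gamma\tau}$. Thus (\ref{relax}) holds for all operators with $M=M(n,c)$,
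and the series (\ref{series}) applies.

One may take $c=1/56$ whenever all addition energies lie within
$\Delta_0^\alpha/2$ of $\mu_\alpha$ for both leads. Indeed, $\sum_kk^2J_k^2=a^2/2$
and $\sum_kk^4J_k^2=3a^4/8+a^2/2$, so the Paley--Zygmund inequality gives
$\sum_{k>a/2}J_k^2\ge1/28$. Moreover $f_w(x)\ge\frac12$ for $x\le0$.

As a second application we consider the pump proposed in Ref.~\cite{bs}, at $T=0$.
Let $\mu_L=\mu_R=0$ and $\Delta_0^L=a\omega$, $\Delta_0^R=0$, with $n$ degenerate
levels and a fixed ratio $2E_C/\omega>3$. We let $a\to0$ with $\Gamma/\omega=a^6$.
For $|\epsilon\mp\omega|<\Omega/2$ we have $h=O(a^2)$ and
$\delta=O(a^3\ln^2a)$, where the constants now also depend on $E_C/\omega$. States
with $N\ge2$ have weight $O(a^4)$, and up to that order (\ref{rates}) gives
\begin{equation}
I_L=\frac{\Gamma_L\Gamma_R}{\Gamma}\,
\frac{n\,(F_L-F_R)}{1+(n-1)(\Gamma_LF_L+\Gamma_RF_R)/\Gamma},
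\end{equation}
with $F_\alpha=F_\alpha(\tilde\epsilon;w)$ and
$\tilde\epsilon=\epsilon+\chi_1-\chi_0$. By (\ref{width}),
$w=\frac\Gamma2[1+(n-1)(F_0+F_1)]$. Here $F_1=O(a^4)$, while $F_0=O(a^2)$ near
$\epsilon=\omega$ and $F_0=1-O(a^2)$ near $\epsilon=-\omega$. By (\ref{current}),
the exact DC current is
\begin{equation}
I_L=\frac{\Gamma_L\Gamma_R}{\Gamma}\,J_1^2(a)\times
\begin{cases}
\displaystyle n\Big[\frac12-\frac1\pi\arctan\frac{\tilde\epsilon-\omega}{\Gamma/2}\Big],
&\epsilon\approx\omega,\\[3mm]
\displaystyle -\Big[\frac12+\frac1\pi\arctan\frac{\tilde\epsilon+\omega}{n\Gamma/2}\Big],
&\epsilon\approx-\omega,
\end{cases}
\label{pump}
\end{equation}
up to $O(\Gamma a^3\ln^2a)$. This error is small compared with the steps, whose
height is of order $\Gamma a^2$.

The two edges of the pump curve thus differ in width by a factor $n$. A similar
factor was observed in static transport and explained within the
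resonant-tunneling approximation \cite{kkk}. In (\ref{pump}) it is asymptotically
exact. A fixed width $\Gamma/2$ misses the second edge by at least a fraction
$\pi^{-1}\arctan[(n-1)/2\sqrt n]$ of its height, even if the position is fitted.
This is about $11\%$ for $n=2$. The fixed-lifetime equation therefore has an error
of order $h$, as do unbroadened golden-rule rates, whereas the error of
(\ref{master}) in this limit is $o(h)$.

In conclusion, the condition $\Gamma\ll T$ for the master equation of a driven
interacting dot can be replaced by a condition on the weight of the resonant
sideband. With the kernel (\ref{kernel}) the error is of second order in that
weight, uniformly in time and down to zero temperature. The result has limits. It
requires the relaxation condition (\ref{relax}) and resolved sidebands,
$\Gamma W^3\ll\Omega^4$ up to logarithms, and we have not optimized this remainder
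or the growth of the constants with $n$. It does not cover the main peak of a
weakly driven dot at $T\lesssim\Gamma$, where $h\sim1$ and mixed-valence
correlations remain.

\end{document}
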